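\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Az\'ema's supermartingales beyond honest times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a random time $n$-honest if, once it has occurred, it is one of
$n$ candidates determined by the past. In a filtration whose
martingales are continuous, we characterize for every $n$ the
continuous Az\'ema supermartingales of $n$-honest times. The case
$n=1$ is Nikeghbali's additive characterization, and the case $n=2$
covers Williams' time and double enlargements of filtrations. In a
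Brownian filtration we show that countably many candidates always
suffice, with no extension of the probability space, and that every
value of the minimal number of candidates occurs. When this number is
finite, the increasing part of the supermartingale is singular. The
running supremum of every Brownian local martingale is singular as well.
\end{abstract}
\maketitle

\section{Introduction}
Honest times are the random times whose value can be read from the
past as soon as they have occurred. They have been central to
progressive enlargements of filtrations since the work of Barlow
\cite{barlow} and of Jeulin and Yor (see \cite{jeulin}). The main tool
in their study is the supermartingale
$$Z^\tau_t=\PP(\tau>t\mid\F_t),$$
which Az\'ema \cite{azema} attached to a random time $\tau$. We ask
which processes are of this form, and how far from honest $\tau$ then
has to be.

We work on a space $(\Omega,\F,(\F_t),\PP)$ satisfying the usual
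conditions, and we assume throughout that
\begin{enumerate}
\item[$\mathbf{(C)}$] all $(\F_t)$ martingales are continuous.
\end{enumerate}
Optional and predictable processes then coincide. Moreover, $Z^\tau$ is
continuous with $Z_0^\tau=1$ exactly when
\begin{enumerate}
\item[$\mathbf{(A)}$] $\PP(\tau=T<\infty)=0$ for every stopping time $T$.
\end{enumerate}

\begin{defn}[\cite{nik}]
A process $Y=M+B\geq0$ is of class $(\Sigma)$ if $M$ is a continuous
local martingale, $B$ is continuous, adapted and increasing,
$M_0=B_0=0$, and $dB$ is carried by $\{Y=0\}$. We call $B$ the
increasing part of $Y$.
\end{defn}

Nikeghbali \cite[Theorem 2.3]{nik} proved that, under $\mathbf{(C)}$
and $\mathbf{(A)}$, the supermartingales of finite honest times are the
nonnegative processes $Z$ such that $1-Z$ is of class $(\Sigma)$ and
tends to $1$. A multiplicative version is in \cite{nydoob}. Later work
weakened the two hypotheses: Kardaras \cite{kardaras} dispensed with
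$\mathbf{(C)}$, Acciaio and Penner \cite{ap} and Song \cite{song} went
beyond $\mathbf{(A)}$, and Li \cite{li} characterized all finite honest
times. These characterizations do not reach Williams' time
\cite{williams} or the pseudo-stopping times of \cite{nypseudo}, on
which the path decompositions of \cite{nik} rest, because those times
are not honest. If nothing is required of $\tau$, a prescribed
supermartingale can be realized on an extension of the probability
space \cite{js,lr}. The following scale interpolates between these two
situations.

\begin{defn}
Let $n\in\{1,2,\dots,\infty\}$. A finite random time $\tau$ is
\emph{$n$-honest} if for each $t$ there are $n$ random variables
(countably many if $n=\infty$), all $\F_t$-measurable, such that a.s.\
on $\{\tau\leq t\}$ the time $\tau$ equals one of them. The
\emph{index} of a supermartingale $Z$ is the least $n$, if there is
one, such that $Z=Z^\tau$ for an $n$-honest time $\tau$.
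\end{defn}

The $1$-honest times are the finite honest times, and Williams' time is
$2$-honest.

In Section 2 we prove the main theorem. Let $Z$ be continuous, and let
$X=1-Z=N+A$ be the Doob--Meyer decomposition. For finite $n$, we show
that $Z$ has index at most $n$ if and only if
$$\one_{\{X>0\}}\,dA=dA^1+\dots+dA^{n-1},$$
where each $A^j$ is the increasing part of a process of class
$(\Sigma)$. For $n=1$ the sum is empty and this is the theorem of
\cite{nik}. We keep the hypotheses of \cite{nik} and enlarge the class
of times; we do not recover the results with jumps of
\cite{kardaras,li}.

Section 3 deals with the Brownian filtration. There every
$[0,1]$-valued supermartingale going from $1$ to $0$, continuous or
not, has an index, and is the Az\'ema supermartingale of a functional
of the Brownian path. All the indices $1,2,\dots,\infty$ occur. For
continuous $Z$, the index is infinite as soon as $dA$ has an absolutely
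continuous component.

\section{A characterization for $n$-honest times and applications}

\subsection{Basic facts about the class $(\Sigma)$}
An \emph{excursion} of a process $Y$ of class $(\Sigma)$ is a connected
component $(g,d)$ of $\{Y>0\}$, possibly with $d=\infty$. We write
$g_t=\sup\{s<t:Y_s=0\}$, with $g_0=0$. The use of the class $(\Sigma)$
to study closed random sets goes back to \cite{amy,ay}, and our first
lemma is classical.

\begin{lem}\label{balayage}
Let $Y$ be of class $(\Sigma)$ with increasing part $B$.
\begin{enumerate}
\item If $h\geq0$ is bounded and predictable, then $(h_{g_t}Y_t)$ is of
class $(\Sigma)$, with increasing part $\int h\,dB$.
\item A predictable set $\Gamma$ is a.s.\ $dB$-null if and only if
a.s.\ no excursion of $Y$ starts at a point of $\Gamma$. In particular,
a.s.\ no excursion starts at a given stopping time.
\end{enumerate}
\end{lem}
\begin{proof}
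The balayage formula \cite[VI.4]{ry} gives
$h_{g_t}Y_t=\int_0^th_{g_s}dY_s$, and $g_s=s$ for $dB$-almost every
$s$. This proves (1). For (2), take $h=\one_\Gamma$ and note that a
nonnegative local martingale starting from $0$ vanishes.
\end{proof}

\begin{lem}\label{sums}
Let $Y^r$, $r\geq1$, be of class $(\Sigma)$, with increasing parts
$B^r$ such that $\sum_r\E B^r_\infty<\infty$. Suppose that a random set
$K$ carries every $dB^r$ and that every $Y^r$ vanishes on $K$. Then
$\sum_rY^r$ is of class $(\Sigma)$, with increasing part $\sum_rB^r$.
\end{lem}
\begin{proof}
By optional stopping and Fatou's lemma,
$$\PP\Big(\sup_t\sum_{r=p}^qY^r_t>\varepsilon\Big)\leq
\frac1\varepsilon\sum_{r\geq p}\E B^r_\infty .$$
So $\sum Y^r$ and $\sum B^r$ converge uniformly, and their difference
is a continuous local martingale. The first sum vanishes on $K$ and the
second is carried by $K$.
\end{proof}

The next lemma removes an infinite last excursion without changing the
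increasing part. It uses a martingale with exploding bracket, a device
familiar from Dudley \cite{dudley}.

\begin{lem}\label{return}
Let $Y$ be of class $(\Sigma)$. There is a process $\widetilde Y$ of
class $(\Sigma)$, with the same increasing part, whose set of zeros is
a.s.\ unbounded and contains that of $Y$.
\end{lem}
\begin{proof}
Let $L=\sup\{t:Y_t=0\}\leq\infty$ and $Q_t=\PP(L\leq t\mid\F_t)$. By
Lemma \ref{balayage}, $L$ satisfies $\mathbf{(A)}$. Hence $Q$ is
continuous, and the section theorem shows that $Q=0$ on $\{Y=0\}$. Also
$Q_t\to\one_{\{L<\infty\}}$. Put $d_0=0$ and
$$T_k=\inf\{t\geq d_{k-1}:Q_t=1/2\},\qquad
d_k=\inf\{t\geq T_k:Y_t=0\}.$$
By continuity of $Q$, $T_k\to\infty$. On $\{L<\infty\}$ we have
$Q_t\to1$, so there is a $k$ with $T_k<\infty=d_k$.

Work on $\{T_k<\infty\}$ and let $V_t=\PP(d_k=\infty\mid\F_t)$ for
$t\geq T_k$. This martingale starts from $Q_{T_k}=1/2$ and converges to
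$0$ or $1$. Its exit time $\zeta$ from $(0,1)$ satisfies
$\zeta\leq d_k$. On $[T_k,\zeta)$ consider
$$G_t=Y_{T_k}+\int_{T_k}^t\frac{dV_s}{V_s(1-V_s)} .$$
Its bracket tends to infinity as $t\uparrow\zeta$. Indeed, otherwise
$\int dV/V$ and $\int dV/(1-V)$ would have finite brackets, and the
stochastic exponentials $2V$ and $2(1-V)$ would both have positive
limits at $\zeta$. Therefore $G$ first hits $0$ at a time $S_k<\zeta$.

Let $\widetilde Y=G$ on $[T_k,S_k]$ and $\widetilde Y=0$ on
$[S_k,d_k)$, for each $k$, and let $\widetilde Y=Y$ elsewhere. On
$[T_k,d_k)$ the process $Y$ is positive and its increasing part is
constant. So $\widetilde Y$ is of class $(\Sigma)$ with the same
increasing part, and vanishes on $\{Y=0\}$. On $\{L<\infty\}$ it is
eventually zero.
\end{proof}

\begin{lem}\label{gaps}
Let $K$ be a closed predictable set, $\tau$ a finite random time
satisfying $\mathbf{(A)}$, and $E$ an event. Suppose that, on $E$,
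$\tau$ belongs to $K$ and is isolated from the right in $K$. Then the
dual predictable projection of $\one_E\one_{\{\tau\leq t\}}$ is carried
by $K$, and is the increasing part of a process of class $(\Sigma)$
vanishing on $K$.
\end{lem}
\begin{proof}
Partition $E$ into events $E_r$, indexed by the positive rationals,
such that $\tau<r$ and $K\cap(\tau,r]=\emptyset$ on $E_r$. The
continuous submartingale $Y^r_t=\PP(E_r,\tau\leq t\mid\F_t)$ starts
from $0$. Its increasing part $B^r$ is the dual predictable projection
of $\one_{E_r}\one_{\{\tau\leq t\}}$, and is carried by $K\cap[0,r]$.

Let $T$ be a stopping time. On $\{T\in K,\ T\leq r\}$, the event
$E_r\cap\{\tau\leq T\}$ forces $\tau=T$, so $Y^r_T=0$ there. By the
section theorem $Y^r$ vanishes on $K\cap[0,r]$. Hence
$(Y^r_{t\wedge r})$ is of class $(\Sigma)$.

Apply Lemma \ref{return} to this process in the filtration
$(\F_{t\wedge r})$, which satisfies $\mathbf{(C)}$ and whose local
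martingales are $(\F_t)$ local martingales. The resulting process
$\widetilde Y^r$ is constant after $r$ and has arbitrarily large zeros.
It therefore vanishes on $[r,\infty)$, and so on all of $K$. We conclude
with Lemma \ref{sums}, since $\sum_r\E B^r_\infty=\PP(E)$.
\end{proof}

\subsection{The characterization theorem}

\begin{thm}\label{main}
Let $Z$ be a continuous supermartingale with values in $[0,1]$, such
that $Z_0=1$ and $Z_\infty=0$. Let $X=1-Z=N+A$ be the Doob--Meyer
decomposition, and let $1\leq n<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $Z=Z^\tau$ for an $n$-honest time $\tau$.
\item[(ii)] There are $n-1$ processes of class $(\Sigma)$ whose
increasing parts satisfy
$$\one_{\{X>0\}}\,dA=dA^1+\dots+dA^{n-1}.$$
\item[(iii)] There are $n-1$ processes of class $(\Sigma)$ whose
increasing parts satisfy
$$\one_{\{X>0\}}\,dA\ll dB^1+\dots+dB^{n-1}\quad\text{a.s.}$$
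\end{enumerate}
In that case $\tau$ can be chosen $\F_\infty$-measurable.
\end{thm}

Thus whether $Z$ has index at most $n$ depends only on the null sets of
the random measure $\one_{\{X>0\}}dA$.

\begin{proof}[Proof of (ii)$\Leftrightarrow$(iii)]
Only (iii)$\Rightarrow$(ii) needs an argument. Let $Y^j$ be of class
$(\Sigma)$ with increasing part $B^j$. Let $h$ be a finite predictable
density of $\one_{\{X>0\}}dA$ with respect to $\sum_jdB^j$, and set
$A^j=\int h\,dB^j$. Then $\E A^j_\infty\leq\E A_\infty=1$. Apply Lemma
\ref{balayage} to $Y^j$ and $h\one_{\{r-1\leq h<r\}}$, and sum over
$r\geq1$ using Lemma \ref{sums} with $K=\{Y^j=0\}$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
The time $\tau$ satisfies $\mathbf{(A)}$, and $A$ is the dual
predictable projection of $\one_{\{\tau\leq t\}}$. For an interval
$I=(a,b]$ with rational endpoints, let $M^I_t=\PP(\tau\in I\mid\F_t)$.
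Stopping $M^I$ at its first zero shows that a.s.\ on $\{\tau\in I\}$ it
never vanishes.

Let $\nu_t$ be the supremum of the number of pairwise disjoint
intervals $I=(a,b]$ of this kind with $b<t$ and $M^I_t>0$. The process
$\nu$ is predictable, and its paths are lower semicontinuous because
the $M^I$ are continuous. Fix $t$. If $b<t$, then $M^I_t=0$ on the
$\F_t$-measurable event that $I$ contains none of the $n$ candidates at
time $t$. Hence $\nu_t\leq n$ a.s. By semicontinuity, a.s.\
$\nu_t\leq n$ for all $t$.

Suppose that $\nu_\tau=k$, and choose $k$ intervals which witness this.
They remain witnesses for all $t$ in some interval
$(\tau,\tau+\varepsilon)$. For such a $t$ there is a further rational
interval $(a,b]$, to the right of these, with $a<\tau\leq b<t$. Its
martingale never vanishes, so $\nu_t\geq k+1$. Consequently
$k\leq n-1$, and on $\{\nu_\tau=k\}$ the time $\tau$ is a point of the
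closed set $\{\nu\leq k\}$ isolated from the right. By Lemma
\ref{gaps},
\begin{equation}\label{ranks}
dA=\sum_{k=0}^{n-1}\one_{\{\nu=k\}}\,dA,
\end{equation}
and each term is the increasing part of a process of class $(\Sigma)$.

Finally, for every finite stopping time $T$,
$$\sup_b\one_{\{b<T\}}M^{(0,b]}_T=\PP(\tau<T\mid\F_T)=X_T .$$
By the section theorem, $\{X>0\}=\{\nu\geq1\}$ up to an evanescent set.
Dropping the term $k=0$ from \eqref{ranks} gives (ii).
\end{proof}

\subsection{Construction of the random time}\label{construction}
We now prove (ii)$\Rightarrow$(i). The construction is modelled on
Williams' time. The mass $X_t$ is shared between a current leader and
at most $n-1$ challengers. Each challenger is an excursion of a process
of class $(\Sigma)$, and it becomes the leader if it absorbs all the
mass available to it.

Put $m=n-1$, and let $Y^j=N^j+A^j$, $1\leq j\leq m$, be as in (ii). By
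Lemma \ref{return} we may assume that each $Y^j$ has arbitrarily large
zeros. Since $N^j\geq-A^j_\infty>-\infty$, the local martingale $N^j$
converges a.s. So $Y^j$ converges, and necessarily
\begin{equation}\label{tozero}
\lim_{t\to\infty}Y^j_t=0 .
\end{equation}
Write $g^j_t=\sup\{s<t:Y^j_s=0\}$. Set $R^0=X$ and, for $j=1,\dots,m$,
$$C^j_t=Y^j_t\,\one_{\{Y^j_s<R^{j-1}_{s-}\text{ for all }s\in(g^j_t,t]\}},
\qquad R^j=R^{j-1}-C^j .$$
Let $\Gamma_j=\{t:R^j_{t-}=0\}$, with the convention $R^j_{0-}=0$. For
an excursion $(g,d)$ of $Y^j$, put
$$e=d\wedge\inf\{t>g:Y^j_t\geq R^{j-1}_{t-}\}.$$
If $e<d$ we call $e$ a \emph{$j$-win}. The next lemma justifies these
definitions inductively.

\begin{lem}\label{paths}
Almost surely, for every $j\geq1$:
\begin{enumerate}
\item For every excursion $(g,d)$ of $Y^j$ we have $e>g$, $C^j=Y^j$ on
$(g,e)$, and $C^j=0$ on $[e,d]$. A $j$-win $e$ satisfies
$e\notin\Gamma_{j-1}$ and $Y^j_e=R^{j-1}_e>0$.
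\item $R^j$ is adapted, c\`adl\`ag and nonnegative, and
$\{R^j=0\}=\{X=0\}$.
\item $\Gamma_j$ is closed, and is the disjoint union of $\Gamma_{j-1}$
and the countable set of $j$-wins. The process $R^j$ is continuous at
every point outside $\Gamma_j$, and $C^j=0$ on $\Gamma_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Gamma_0=\{X=0\}$, which is closed, and $R^0$ is continuous.
Assume the result up to rank $j-1$. The predictable set $\Gamma_{j-1}$
differs from $\{X=0\}$ by a countable set. It is therefore $dA^j$-null,
because $dA^j$ is diffuse and carried by $\{X>0\}$. By Lemma
\ref{balayage}, no excursion of $Y^j$ starts in $\Gamma_{j-1}$. So
$R^{j-1}$ is continuous and positive at $g$, and $e>g$.

On $(g,e)$ we have $Y^j<R^{j-1}_-$. If $e<d$, then
$R^{j-1}_{e-}\geq Y^j_e>0$, so $e\notin\Gamma_{j-1}$. Thus $R^{j-1}$ is
continuous near $e$, and $Y^j_e=R^{j-1}_e$. This proves (1).

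Since $0\leq C^j\leq Y^j$, the process $C^j$ is continuous at the zeros
of $Y^j$. By (1) it is c\`adl\`ag and jumps only at the $j$-wins. If
$C^j_t>0$, then $t\notin\Gamma_{j-1}$, $t$ is not a $j$-win, and
$C^j_t<R^{j-1}_t$. This gives (2).

The left limit $R^j_-$ vanishes at the $j$-wins by (1), and on
$\Gamma_{j-1}$ because $0\leq R^j\leq R^{j-1}$. At every other point
$R^j$ is continuous and positive. It remains to see that $\Gamma_j$ is
closed. On a compact interval disjoint from $\Gamma_{j-1}$, $R^{j-1}$
is bounded below by some $\delta>0$. Distinct $j$-wins in this interval
belong to distinct excursions of $Y^j$, and $Y^j\geq\delta$ at each of
them. There are thus finitely many, which proves (3).
\end{proof}

Put $R=R^m$, $\Gamma=\Gamma_m$ and $\sigma=\sup\Gamma\leq\infty$. If
$e$ is a $j$-win, then $C^k_e=0$ for all $k\geq j$ by Lemma
\ref{paths}(3). Hence
\begin{equation}\label{win}
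R_e=Y^j_e>0 .
\end{equation}

\begin{lem}\label{leader}
For every stopping time $T$, we have $\PP(\sigma\leq T\mid\F_T)=R_T$ on
$\{T<\infty,\ X_T>0\}$.
\end{lem}
\begin{proof}
Work on this event, and let $D=\inf\{t>T:t\in\Gamma\}$. Since $R_T>0$
and $R$ is right-continuous, $D>T$. Let
$d_j=\inf\{t\geq T:C^j_t=Y^j_t\}$. On $[T,d_j)$ we have $C^j=0<Y^j$, so
$A^j$ is constant there. As $(T,D)$ contains no win, $C^j=Y^j$ on
$[d_j,D)$. Thus, for $t\in[T,D)$,
$$C^j_t-C^j_T=N^j_{t\vee d_j}-N^j_{d_j}+A^j_t-A^j_T .$$
On $[T,D)$ we also have $X>0$, hence $dA=\sum_jdA^j$. Therefore
$$R_t=R_T+N_t-N_T-\sum_{j=1}^m\big(N^j_{t\vee d_j}-N^j_{d_j}\big),
\qquad t\in[T,D).$$
The right-hand side, stopped at $D$, is a continuous local martingale
with values in $[0,1]$. If $D<\infty$, its terminal value is
$R_{D-}=0$. If $D=\infty$, it is $1$, by \eqref{tozero} and
$X_\infty=1$. Hence $R_T=\PP(D=\infty\mid\F_T)$, and
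$\{D=\infty\}=\{\sigma\leq T\}$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
For $s\in\Gamma$, let $\lambda(s)=s$ if $X_s=0$, and
$\lambda(s)=g^j_s$ if $s$ is a $j$-win. Define the
$\F_\infty$-measurable time
$$\tau=\lambda(\sigma)\quad\text{on }\{\sigma<\infty\},\qquad
\tau=\infty\quad\text{on }\{\sigma=\infty\}.$$
Fix $u>0$ and let $e_j=\inf\{t\geq u:C^j_t=0\}$, a finite stopping
time. Consider the events
$$H_0=\{X_u>0,\ \sigma\leq u\},\qquad
H_j=\{C^j_u>0,\ e_j\text{ is a $j$-win},\ \sigma=e_j\}\quad(j\geq1).$$
They are disjoint, and Lemma \ref{leader} gives
$\PP(H_0\mid\F_u)=R_u$.

On $\{C^j_u>0\}$, the process $Y^j$ is a martingale bounded by $1$ on
$[u,e_j]$. Its terminal value is $R_{e_j}$ if $e_j$ is a $j$-win, by
\eqref{win}, and $0$ otherwise. Lemma \ref{leader} at time $e_j$ then
gives $\PP(H_j\mid\F_u)=C^j_u$. Adding up,
$$\PP(H_0\cup\dots\cup H_m\mid\F_u)=X_u .$$

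We claim that
\begin{equation}\label{sandwich}
\{\tau<u\}\subset H_0\cup\dots\cup H_m\subset\{\tau\leq u\}.
\end{equation}
The second inclusion is clear. Suppose $\tau<u$. If $\sigma>u$, then
$\sigma$ is a $j$-win whose excursion began before $u$, so $H_j$
occurs. If $\sigma\leq u$, then $X_u>0$, since $X_u=0$ would give
$\tau=\sigma=u$. So $H_0$ occurs, and the claim follows.

Consequently $\PP(\tau\leq u\mid\F_u)=X_u$ for all $u$ outside the
countable set of atoms of $\tau$, and then for all $u$ by
right-continuity. Thus $Z^\tau=Z$. In particular $\tau$ is finite and
its law has no atom, so the inclusions \eqref{sandwich} are a.s.\
equalities. Finally,
\begin{equation}\label{candidates}
\tau=\lambda\big(\sup(\Gamma\cap[0,u])\big)\ \text{ on }H_0,\qquad
\tau=g^j_u\ \text{ on }H_j .
\end{equation}
These $m+1=n$ variables are $\F_u$-measurable, so $\tau$ is $n$-honest.
Theorem \ref{main} is proved.
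\end{proof}

\subsection{Some examples}
\subsubsection{Williams' time}
Let $W$ be a Brownian motion, $S$ its running supremum and $T_1$ its
hitting time of $1$. Take $X_t=S_{t\wedge T_1}$ and
$Y^1_t=(S-W)_{t\wedge T_1}$. An excursion of $Y^1$ wins when $W$
returns to $0$. So $\tau$ is the time at which $W$ attains its maximum
before its last zero preceding $T_1$, which is the time of
\cite{williams}. Since $X$ is not of class $(\Sigma)$, the index of
$1-X$ is exactly $2$.

\subsubsection{Double enlargements of filtrations}
The path decompositions of \cite{nik} use a time $\rho$ which is honest
for $(\F^L_t)$, the progressive enlargement of $(\F_t)$ with an honest
time $L$. We can now identify the supermartingales of all such times.

\begin{cor}
Let $Z$ be as in Theorem \ref{main}. There exist a finite honest time
$L$ and an $(\F^L_t)$ honest time $\rho$ with
$Z_t=\PP(\rho>t\mid\F_t)$ if and only if $\int\one_{\{X>0\}}dA$ is the
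increasing part of a process of class $(\Sigma)$.
\end{cor}
\begin{proof}
When $L$ is honest, the $\F^L_t$-measurable variables are those of the
form $U\one_{\{L>t\}}+V\one_{\{L\leq t\}}$, with $U$ and $V$ both
$\F_t$-measurable \cite{barlow,jeulin}. So $\rho$ is $2$-honest, and
Theorem \ref{main} applies. Conversely, run the construction with
$m=1$. The time $\sigma$ is the end of a predictable set, hence honest.
By \eqref{candidates}, $\tau$ is honest for $(\F^\sigma_t)$.
\end{proof}

\section{The index in a Brownian filtration}

\subsection{Countably many candidates always suffice}
In contrast with \cite{js,lr}, the next construction takes place on the
original space. It also allows $Z$ to jump.

\begin{thm}\label{countable}
Assume $\mathbf{(C)}$, and that there is an $(\F_t)$ Brownian motion
$W$. Every c\`adl\`ag supermartingale $Z$ with values in $[0,1]$,
$Z_0=1$ and $Z_\infty=0$ is the Az\'ema supermartingale of an
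$\F_\infty$-measurable $\infty$-honest time.
\end{thm}
\begin{proof}
Write $X=1-Z=N+A$. Here $N$ is continuous, $A$ may jump, and
$\E A_\infty=1$. Say that an event $E\in\F_\infty$ is
\emph{admissible} for $I=(a,b]$ if the process
$$X^I_t=\PP(E\mid\F_t)-\E(A_b-A_t\mid\F_t),\qquad a\leq t\leq b,$$
is nonnegative and $X^I_a=0$. Note that $X^I-A$ is a continuous
martingale on $[a,b]$.

\emph{Step 1: a partition of $\Omega$ into events $E_k$ admissible for
$(k,k+1]$, $k\geq0$.} Suppose given a process $U$ on $[k,\infty)$ such
that $0\leq U\leq1$, $U_k=0$, $U-A$ is a martingale, and
$U_\infty=\one_G$ for an event $G$. For $k=0$ we take $U=X$ and
$G=\Omega$.

Define a continuous process $M$ on $[k+1,\infty)$, starting from
$U_{k+1}$, as follows. On each interval $[i,i+1]$ with $i\geq k+1$, it
first follows $M_i+\int_i^t(i+1-s)^{-1}dW_s$ until it meets $0$ or $U$.
This happens before $i+1$, because the integral is unbounded in both
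directions and $U$ only jumps upwards. From then until $i+1$, $M$ has
the same increments as $U-A$. It is stopped for good as soon as it
reaches $0$.

Then $0\leq M\leq U$, so $M$ is a martingale. If it never reaches $0$,
it meets $U$ in every unit interval, and $M_\infty=U_\infty$. Hence
$M_\infty=\one_{E_k}$ for an event $E_k\subset G$. For $t\in[k,k+1]$,
$$\PP(E_k\mid\F_t)=\E(U_{k+1}\mid\F_t)=U_t+\E(A_{k+1}-A_t\mid\F_t),$$
so $E_k$ is admissible for $(k,k+1]$. Continue at rank $k+1$ with $U-M$
and $G\setminus E_k$. The events obtained are disjoint, and
$\sum_k\PP(E_k)=\E A_\infty=1$.

\emph{Step 2: bisection.} Let $E$ be admissible for $I=(a,b]$, and let
$c$ be the midpoint of $I$. Let $M$ be the martingale
$X^I_t-(A_t-A_c)$, $t\in[c,b]$, stopped when it reaches $0$. Then
$0\leq M\leq X^I$, and in particular $M_b\leq\PP(E\mid\F_b)$.

The variable $\xi_I=W_{2b-a}-W_b$ is independent of $\F_b$. So the
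random measure $\PP(E,\xi_I\in\cdot\mid\F_b)$ is dominated by a
Gaussian law and has no atom. There is therefore an $\F_b$-measurable
$q_I\in[-\infty,\infty]$ such that $E'=E\cap\{\xi_I\leq q_I\}$
satisfies $\PP(E'\mid\F_b)=M_b$. The event $E'$ is admissible for
$(a,c]$, with associated process $X^I$. The event $E\setminus E'$ is
admissible for $(c,b]$, with associated process $X^I-M$.

\emph{Step 3: the time.} Iterating, we obtain an admissible event $E_I$
for every dyadic interval $I$ of length at most $1$. The events of each
generation form a partition. Almost every $\omega$ thus determines a
nested sequence of intervals; let $\tau(\omega)$ be the common point of
their closures. For dyadic $a$,
$$\PP(E_{(a,a+2^{-p}]})=\E(A_{a+2^{-p}}-A_a)\longrightarrow0
\qquad(p\to\infty).$$
So a.s.\ $\tau$ is not the left endpoint of any interval of its
sequence, and $E_I=\{\tau\in I\}$ a.s. For dyadic $c$, sum over the
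intervals $(a,b]\subset(c,\infty)$ of a fine enough generation to get
$$\PP(\tau>c\mid\F_c)=\sum\E(A_b-A_a\mid\F_c)
=\E(A_\infty-A_c\mid\F_c)=Z_c .$$
By right-continuity, $Z^\tau=Z$.

For a dyadic interval $J=(a,b]$, let $\tau_J$ be the point reached by
starting from $J$ and passing from each interval $I$ to its left half
if $\xi_I\leq q_I$, and to its right half otherwise. Then $\tau_J$ is
$\F_{2b-a}$-measurable, and $\tau=\tau_J$ on $E_J$. On
$\{\tau\leq t\}$, the time $\tau$ therefore equals $t$ or one of the
variables $\tau_J$ with $2b-a\leq t$. So $\tau$ is $\infty$-honest.
\end{proof}

\subsection{An obstruction to a finite index}
From now on $(\F_t)$ is the augmented filtration of a Brownian motion
$W$ in $\mathbb{R}^d$.

The next proof uses Tsirelson's method of correlated copies
\cite{tsirelson}. Its first step, that two such copies have different
last zeros, goes back to \cite{tsirelson,beksy}; we prove it by Neveu's
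martingale approach to hypercontractivity \cite{neveu}. Warren
\cite{warren} used Tsirelson's method to show that sticky Brownian
motion cannot be realized in a Brownian filtration. That is one process
of class $(\Sigma)$ with an absolutely continuous increasing part. We
exclude all of them.

\begin{thm}\label{singular}
Let $\mu$ be a deterministic $\sigma$-finite measure on $\mathbb{R}_+$.
The increasing part of every process of class $(\Sigma)$ is a.s.\
singular with respect to $\mu$.
\end{thm}
\begin{proof}
We may assume that $\mu$ is finite. Given $Y=M+B$ of class $(\Sigma)$
and $r,c>0$, continue $M$ after time $r$ with the increments of a
coordinate of $W$, and reflect the result at $0$. By Skorokhod's lemma
this gives a process of class $(\Sigma)$ equal to $Y$ on $[0,r]$. Stop
it when it hits $c$, and divide by $c$. Since $r$ and $c$ are
arbitrary, it suffices to treat a process $X=N+A$ of class $(\Sigma)$
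with values in $[0,1]$ and limit $1$. Then $X_t=\PP(L\leq t\mid\F_t)$,
where $L$ is the last zero of $X$ (Section \ref{construction} with
$m=0$). As $1-X$ is a bounded potential, $\E A_\infty^2<\infty$.

On a product space, let $W'=\theta W+\sqrt{1-\theta^2}\,W''$, where
$0<\theta<1$ and $W''$ is an independent copy of $W$. A prime denotes
the same functional evaluated at $W'$. In the filtration of $(W,W'')$,
both $W$ and $W'$ are Brownian motions. So $A$ and $A'$ remain the dual
predictable projections of $\one_{\{L\leq t\}}$ and
$\one_{\{L'\leq t\}}$. For every integrable functional $\Phi$,
approximation by bounded continuous cylindrical functionals gives
\begin{equation}\label{stable}
\lim_{\theta\uparrow1}\E|\Phi-\Phi'|=0 .
\end{equation}

\emph{Step 1: $\PP(L=L')=0$.} Let $\beta=1/(1+\theta)$, $I=(s,t]$ and
$U=\PP(L\in I\mid\F_\cdot)$. For $\varepsilon>0$, write
$dU=(U+\varepsilon)\,v\cdot dW$. Since $\beta\theta=1-\beta$, It\^o's
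formula shows that $\Psi=((U+\varepsilon)(U'+\varepsilon))^\beta$ has
drift $-\frac12\beta(1-\beta)\Psi|v-v'|^2$, so $\Psi$ is a bounded
supermartingale. Let $\varepsilon\to0$, and use
$U_s=\E(A_t-A_s\mid\F_s)$ with the inequalities of Cauchy--Schwarz and
Jensen:
$$\PP(L\in I,\ L'\in I)\leq\E\big[(U_sU'_s)^\beta\big]
\leq\E\big[U_s^{2\beta}\big]\leq\E\big[(A_t-A_s)^{2\beta}\big].$$
Summing over the intervals $(k\delta,(k+1)\delta]$,
$$\PP(L=L')\leq\E\Big[A_\infty\,
\sup_k\big(A_{(k+1)\delta}-A_{k\delta}\big)^{2\beta-1}\Big].$$
As $1<2\beta<2$ and $A$ is uniformly continuous, the right-hand side
tends to $0$ with $\delta$, by dominated convergence.

\emph{Step 2.} Take the Lebesgue decomposition of $d\PP\,dA$ with
respect to $\PP\otimes\mu$ on the predictable $\sigma$-field. It gives
$$dA=a\,d\mu+\one_\Delta\,dA,$$
where $\Delta$ is predictable and $\PP\otimes\mu$-null, and $a\geq0$ is
predictable. We may take $a=0$ on $\Delta$ and on $\{X>0\}$. Let
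$S=\{a_L>0\}$, so that $\PP(S)=\E\int a\,d\mu$. Since $a'=0$ on
$\{X'>0\}$,
$$\PP(S,\ X'_L>0)=\E\int a_t\one_{\{X'_t>0\}}\,\mu(dt)
\leq\E\int|a_t-a'_t|\,\mu(dt).$$
The same bound holds for $\PP(S',\ X_{L'}>0)$.

Now $X'_L=0$ implies $L\leq L'$, and $X_{L'}=0$ implies $L'\leq L$.
Step 1 therefore yields
$$\PP(S\cap S')\leq2\,\E\int|a_t-a'_t|\,\mu(dt).$$
Let $\theta\uparrow1$. By \eqref{stable} and dominated convergence, the
left-hand side tends to $\PP(S)$ and the right-hand side to $0$. Hence
$\E\int a\,d\mu=0$, and $dA$ is carried by $\Delta$.
\end{proof}

\begin{cor}\label{nointensity}
Let $\mu$ be as in Theorem \ref{singular}.
\begin{enumerate}
\item If $\tau$ is $n$-honest with $n<\infty$ and satisfies
$\mathbf{(A)}$, then the dual predictable projection of
$\one_{\{\tau\leq t\}}$ is a.s.\ singular with respect to $\mu$.
\item The running supremum of every $(\F_t)$ local martingale is a.s.\
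singular with respect to $\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{singular} to each term of \eqref{ranks}.
For (2), apply it to $\sup_{s\leq t}M_s-M_t$.
\end{proof}

For instance, $Z_t=e^{-t}$ has index $\infty$. There is a Brownian
functional $\tau$ with $\PP(\tau>t\mid\F_t)=e^{-t}$ for all $t$, but no
such time is $n$-honest for a finite $n$.

\subsection{Every index occurs}

\begin{thm}
For each $n\in\{1,2,\dots,\infty\}$ there is a continuous
supermartingale of index $n$. For $n\geq2$ it can be chosen decreasing.
\end{thm}

By \cite{nypseudo}, the times attached to the decreasing examples are
pseudo-stopping times.

\begin{proof}
The cases $n=1$ and $n=\infty$ have been seen. Let $n=m+1$ with
$1\leq m<\infty$. We write $W$ for the first coordinate and $\ell^x$
for its local time at $x$.

Choose disjoint countable sets $D_1=\{0\},D_2,\dots,D_m$ of reals such
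that:
\begin{itemize}
\item $\Lambda_j=D_1\cup\dots\cup D_j$ is compact;
\item each point of $D_j$ is isolated in $\Lambda_j$;
\item for $j<m$, each point of $D_j$ is a limit from both sides of
points of $D_{j+1}$.
\end{itemize}
To obtain $D_{j+1}$, surround the points $x\in D_j$ by disjoint
intervals $(x-\varepsilon_x,x+\varepsilon_x)$ of summable lengths, each
meeting $\Lambda_j$ only at $x$, and take all the points
$x\pm2^{-k}\varepsilon_x$, $k\geq1$.

For $x\in D_j$ with $j\geq2$, let $E_x$ be the event that $W$ visits $x$
before time $1$. Let $L_x$ be the last such visit on $E_x$, and an
independent of choice value, say $L_x=\sup\{t\leq1:W_t=0\}$, off $E_x$.
These times satisfy $\mathbf{(A)}$. On $\{t<1\}$, once $x$ has been
visited,
$$\PP(E_x,L_x\leq t\mid\F_t)=\sqrt{2/\pi}
\int_0^{|W_t-x|/\sqrt{1-t}}e^{-y^2/2}\,dy .$$
By the It\^o--Tanaka formula, the dual predictable projection $B^x$ of
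$\one_{E_x}\one_{\{L_x\leq t\}}$ is given by
$$dB^x_t=\sqrt{2/\pi}\,(1-t)^{-1/2}\,\one_{\{t<1\}}\,d\ell^x_t .$$
Fix summable weights $c_x>0$, and put
$$B_1=\ell^0,\qquad B_j=\sum_{x\in D_j}c_xB^x\quad(j\geq2),\qquad
Z=\exp\Big(-\sum_{j=1}^mB_j\Big).$$
Then $Z_\infty=0$, $A=X=1-Z$, and $\one_{\{X>0\}}dA=dA$.

\emph{The index is at most $m+1$.} The process $B_1$ is the increasing
part of $|W|$. For $x\in D_j$, on $E_x$, the time $L_x$ is isolated
from the right in $K_j=\{t:W_t\in\Lambda_j\}$. By Lemmas \ref{gaps} and
\ref{sums}, $B_j$ is the increasing part of a process of class
$(\Sigma)$. So condition (iii) of Theorem \ref{main} holds with
$n=m+1$.

\emph{The index is at least $m+1$.} Suppose that $dA=\sum_{i=1}^pdA^i$,
where $A^i$ is the increasing part of a process $Y^i$ of class
$(\Sigma)$. We show by induction on $j\leq m$ that there are distinct
$i_1,\dots,i_j$ with the following property: with positive probability,
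there is a time $g<1$ such that $W_g\in D_j$ and
$Y^{i_1},\dots,Y^{i_j}$ are all positive on some interval
$(g,g+\varepsilon)$.

Given $i_1,\dots,i_{j-1}$, consider the predictable set
$$G=\{t<1:\ W_t\in D_j,\ Y^{i_1}_t>0,\dots,Y^{i_{j-1}}_t>0\}.$$
The measure $dA$ charges $G$ with positive probability. This is clear
for $j=1$. For $j>1$, take $g$ and $\varepsilon$ from the previous
rank, with $g+\varepsilon<1$. The path $W$ is not constant on
$(g,g+\varepsilon)$, so it visits some $x\in D_j$ there. The support of
$d\ell^x$ is $\{W=x\}$, so $dB^x$ charges $G$.

Hence some $dA^i$ charges $G$ with positive probability. This $i$ is
none of $i_1,\dots,i_{j-1}$, since $dA^i$ is carried by $\{Y^i=0\}$. By
Lemma \ref{balayage}, with positive probability an excursion of $Y^i$
starts at a point of $G$. By continuity, $i_j=i$ has the required
property.

Thus $p\geq m$, and Theorem \ref{main} shows that the index is $m+1$.
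\end{proof}

\end{document}
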